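\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nrp}{Nrp}
\DeclareMathOperator{\Symd}{Symd}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\title{The chain lemma for tensor products of quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $n\geq3$ and in every characteristic, two
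decompositions of an algebra into $n$ quaternion algebras need not be connected
by steps that change two factors at a time. For $n=3$, we classify the
decompositions up to such steps over an arbitrary field. In particular, the
chain lemma holds for all triquaternion algebras of index at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

A chain lemma explains how to pass from one presentation of an algebraic object
to any other by elementary steps. The classical examples are Witt's theorem on
the diagonalisations of a quadratic form and the common slot lemma for
quaternion algebras. Consider now an isomorphism
\begin{equation}\label{star}
Q_1\otimes\dots\otimes Q_n\simeq Q_1'\otimes\dots\otimes Q_n'\tag{$\star$}
\end{equation}
between tensor products of quaternion algebras over a field $F$. The chain
problem asks whether one can go from the left side to the right side by
repeatedly replacing two factors with two quaternion algebras that have the same
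tensor product.

These steps are well understood. In characteristic different from $2$,
Sivatski~\cite{Siv} proved that each of them is a succession of the elementary
moves $(a,b)\otimes(c,d)\simeq(ac,b)\otimes(c,bd)$, and Chapman~\cite{Cha}
gives an analogue in characteristic $2$. A positive answer would therefore
describe all isomorphisms~\eqref{star}. Such an answer is known in two
situations. Sivatski treats the case where $n=3$, the algebra is Brauer
equivalent to a biquaternion algebra, and $F$ has no cubic extension. Chapman
treats fields over which all $3$-fold Pfister forms are hyperbolic. As far as we
know, the general problem has remained open for every $n\geq3$.

In this paper we answer it in the negative for all $n\geq3$, by an explicit
example which is valid in all characteristics, see Theorem~\ref{counter.thm}.
For $n=3$ we determine exactly what fails. Let $A$ be the algebra
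in~\eqref{star}, and put
\[
S(A)=\{\lambda\in F^\times\mid(\lambda)\cup[A]=0\}\,/\,F^{\times2}\Nrd(A^\times).
\]
We prove in Theorem~\ref{main.thm} that the chain classes of decompositions of
$A$ form a principal homogeneous set under $S(A)$, and that two decompositions
in the same class are at most $128$ steps apart. The group $S(A)$ measures the
failure of Suslin's conjecture on the kernel of the Rost invariant of
$\SL_1(A)$. It is trivial in index at most $4$, so Sivatski's hypothesis on
cubic extensions can be removed. Merkurjev~\cite{Mer} showed that it may be
nontrivial in index $8$. We do not obtain a classification for $n\geq4$.

One ingredient comes from the work of Dolphin and Qu\'eguiner-Mathieu~\cite{DQ}.
They define a canonical quadratic pair on Clifford algebras, and they use
triality to identify totally decomposable quadratic pairs of degree $8$ with
Clifford algebras of $8$-dimensional forms. Their definition rests on the fact
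that a product of two orthogonal vectors is an alternating element of the
Clifford algebra, in every characteristic. We use this fact to attach to each
such form a family of $7$-dimensional linear subspaces of the minuscule cone of
a group of type $E_7$. Decompositions then come from chambers in the building of
this group, and chains come from galleries.

Several other ingredients are borrowed. The invariant which separates the
classes is the Pfaffian discriminant of symplectic involutions, studied
in~\cite{BMT}. The embedding $\SL_8/\mu_2\subset E_7$ was related to degree $3$
invariants in~\cite{BR}, following the use of $E_6$ in~\cite{GPT}. Our example
rests on a defect of norms in triquadratic extensions, of the kind found
in~\cite{STW}; we prove the instance we need.

After some preliminaries in \S\ref{prelim.sec}, we define the invariant and give
the example in \S\ref{disc.sec}. The classification occupies \S\ref{E7.sec}, and
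\S\ref{app.sec} contains applications, including a chain theorem for
$8$-dimensional quadratic forms. Two facts on the cone are proved in the
appendix.

\section{Preliminaries}\label{prelim.sec}

The base field $F$ has arbitrary characteristic. Our terminology is that
of~\cite{KMRT} for involutions and of~\cite{EKM} for quadratic forms. We write
$H^3(F)$ for $H^3(F,\mathbb Q/\mathbb Z(2))$, with the conventions of~\cite{GMS}
in positive characteristic.

\subsection{Algebras with involution}

Let $\s$ be an $F$-linear involution on a central simple algebra $A$. Then
$\Symd(A,\s)$ and $\Alt(A,\s)$ consist of the elements $a+\s(a)$ and $a-\s(a)$,
respectively. Assume $\s$ and $\s'$ are both symplectic, or both orthogonal in
characteristic different from $2$. Then $\s'=\Int(s)\circ\s$ for an invertible
$s\in\Symd(A,\s)$, which is unique up to a scalar~\cite[(2.7)]{KMRT}.

If $\s$ is symplectic, the Pfaffian norm $\Nrp_\s$ is the polynomial function on
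$\Symd(A,\s)$ with $\Nrp_\s^2=\Nrd_A$ and $\Nrp_\s(1)=1$,
see~\cite[\S2.A]{KMRT}. For $g\in A^\times$ and $x\in\Symd(A,\s)$, we have
\begin{equation}\label{pf1}
\Nrp_\s\bigl(gx\s(g)\bigr)=\Nrd_A(g)\Nrp_\s(x).
\end{equation}
If $\s'=\Int(s)\circ\s$ as above and $x\in\Symd(A,\s')$, then
$xs\in\Symd(A,\s)$ and
\begin{equation}\label{pf2}
\Nrp_\s(xs)=\Nrp_{\s'}(x)\Nrp_\s(s).
\end{equation}
Finally, let $A=Q\otimes B$, where $B$ is a product of two quaternion algebras.
Let $\s$ be the product of the three canonical involutions. Then
\begin{equation}\label{pf3}
\Nrp_\s(x)=\Nrd_B(x)\quad\text{for }x\in\Symd(B,\s|_B).
\end{equation}
In each formula the two sides are polynomials with the same square, and they
agree for $g=1$ or $x=1$. Hence they are equal.

\subsection{Quadratic forms and their Clifford algebras}\label{forms.sec}

If $q$ is a nondegenerate form of dimension $2m+1$, its even Clifford algebra
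$\C_0(q)$ is central simple of degree $2^m$. Nondegeneracy is an open condition,
given by the half-discriminant. For a quaternion algebra $Q$, let $Q^0$ be the
space of trace zero elements, endowed with the norm form. A nondegenerate form
$q$ of dimension $3$ satisfies $\C_0(q)\simeq Q$ if and only if it is similar to
$Q^0$. See~\cite[(8.2), (15.2)]{KMRT}.

Let $A$ be a tensor product of three quaternion algebras. By an \emph{$A$-form}
we mean a nondegenerate $8$-dimensional quadratic space $(V,\varphi)$ with
$\C_0(\varphi)\simeq A\times A$. For each $A$-form we fix a projection
$\pi:\C_0(\varphi)\to A$. The canonical involution induces an involution $\tau$
on $A$, which is symplectic in characteristic $2$ and orthogonal otherwise. The
next statement is the split case of~\cite[Lemma 3.2]{DQ}, the lemma which shows
that the canonical semi-trace is well defined.

\begin{lem}[Dolphin--Qu\'eguiner-Mathieu]\label{DQ.lem}
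If $e,v\in V$ are orthogonal, then $ev$ is an alternating element of
$\C_0(\varphi)$. In particular, $\pi(ev)\in\Alt(A,\tau)$.
\end{lem}

A \emph{flag} of $\varphi$ is a sequence $V_3\subset V_5\subset V_7=e^\perp$ of
nondegenerate subspaces of dimensions $3$, $5$ and $7$, where $e\in V$ is
anisotropic.

\begin{lem}\label{forms.lem}
\begin{enumerate}
\item Every nondegenerate $3$-dimensional subspace of an $A$-form is part of a
flag.
\item If $A\simeq Q_1\otimes Q_2\otimes Q_3$, some $A$-form has a subform
similar to $Q_1^0$ and a subform similar to $Q_2^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In characteristic different from $2$, use an orthogonal basis. In
characteristic $2$, the subspace is $P_1\perp Fe$ with $P_1$ a nondegenerate
plane and $e$ anisotropic. Write $V=P_1\perp\dots\perp P_4$ with nondegenerate
planes $P_i$ and $e\in P_4$, and take $V_5=P_1\perp P_2\perp Fe$.

(2) Let $\psi_1,\psi_2$ be nondegenerate forms of even dimension, and let
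$z_1,z_2$ be vectors with $\psi_1(z_1)=\psi_2(z_2)\neq0$. The vector $z=z_1+z_2$
is isotropic for $\psi_1\perp-\psi_2$. The form induced on $z^\perp/Fz$ is Witt
equivalent to $\psi_1\perp-\psi_2$. It contains the restrictions of $\psi_1$ to
$z_1^\perp$ and of $-\psi_2$ to $z_2^\perp$, and these are mutually orthogonal.

Apply this to the norm forms of $Q_2$ and $Q_3$, with $z_1=z_2=1$. We obtain a
$6$-dimensional form $\alpha$ containing $Q_2^0$ and an anisotropic vector $a$
orthogonal to $Q_2^0$. Apply it again to the norm form of $Q_1$ and to
$\alpha(a)^{-1}\alpha$, with the vectors $1$ and $a$. The resulting form has
dimension $8$, trivial discriminant and Clifford invariant $[A]$, and it has the
required subforms.
\end{proof}

\subsection{Decompositions and chains}

Let $A$ have degree $2^n$. A \emph{decomposition} of $A$ is a family
$\D=(Q_1,\dots,Q_n)$ of pairwise commuting quaternion subalgebras, possibly
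split. We denote by $\s_\D$ the tensor product of their canonical involutions.

\begin{defi}
Two decompositions $\D$ and $\D'$ are \emph{adjacent} if, after reordering,
$Q_i\simeq Q_i'$ for all $i\geq3$. A \emph{chain} of length $r$ is a sequence
$\D_0,\dots,\D_r$ in which consecutive terms are adjacent. Two decompositions
are \emph{chain equivalent} if they are the ends of a chain.
\end{defi}

For $n=3$, two decompositions are thus adjacent when they have a common factor,
up to isomorphism.

\section{The discriminant of a pair of decompositions}\label{disc.sec}

In this section $A$ has degree $2^n$ with $n\geq3$. We define an obstruction to
chain equivalence, and then compute it on an example.

\subsection{Definition of the discriminant}

Given two decompositions $\D$ and $\D'$, write $\s_{\D'}=\Int(s)\circ\s_\D$ with
$s\in\Symd(A,\s_\D)$, and set
\[
\nu(\D,\D')=\Nrd_A(s)\in F^\times/F^{\times2^{n-1}}\Nrd(A^\times)^2.
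\]
If $n=3$, then $\s_\D$ is symplectic, and we may also set
\[
d(\D,\D')=\Nrp_{\s_\D}(s)\in F^\times/F^{\times2}\Nrd(A^\times).
\]
Neither class depends on the choice of $s$. We have
$\nu(\D,\D'')=\nu(\D,\D')\nu(\D',\D'')$, and the same holds for $d$
by~\eqref{pf2}.

\begin{prop}\label{inv.prop}
If $\D$ and $\D'$ are chain equivalent, then $\nu(\D,\D')=1$. If moreover $n=3$,
then $d(\D,\D')=1$.
\end{prop}

\begin{proof}
We may assume $\D$ and $\D'$ are adjacent. If $\D'=g\D g^{-1}$, we may take
$s=g\s_\D(g)$, and both classes are trivial by~\eqref{pf1}. By the
Skolem--Noether theorem, we may therefore assume $Q_i=Q_i'$ for $i\geq3$.

Put $B=Q_1Q_2=Q_1'Q_2'$. We may then choose $s\in\Symd(B,\s_\D|_B)$, and we
claim that $\Nrd_B(s)$ is a square. In characteristic $2$ it is the square of
the Pfaffian norm of $s$. Otherwise, $\s_\D$ and $\s_{\D'}$ restrict to
orthogonal involutions of trivial discriminant on $B$, and the ratio of these
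discriminants is $\Nrd_B(s)$ by~\cite[(7.3)]{KMRT}. The proposition now follows
from $\Nrd_A(s)=\Nrd_B(s)^{2^{n-2}}$ and from~\eqref{pf3}.
\end{proof}

\subsection{An explicit example}

For a separable quadratic extension $K/F$ with automorphism $\gamma$, we denote
by $(K,t)$ the quaternion algebra $K\oplus Kj$, where $j^2=t$ and
$jz=\gamma(z)j$ for $z\in K$. Fix a field $k_0$, and consider the rational
function field
\[
F=k_0(\lambda,u_1,u_2,u_3,v_4,\dots,v_n,t_1,\dots,t_n).
\]
Let $K_i=F(x_i)$ with $x_i^2-u_ix_i+\lambda=0$ for $i\leq3$, and let
$K_i=F(r_i)$ with $r_i^2+r_i=v_i$ for $i\geq4$. For $\{i,h,l\}=\{1,2,3\}$, put
\[
b_i=\frac{\lambda\,\eta}{(u_i+u_h)(u_i+u_l)},\qquad\text{where}\quad
\eta=4\lambda+u_1u_2+u_1u_3+u_2u_3,
\]
and put $b_i=1$ for $i\geq4$. The answer to the chain problem is given by the
following theorem.

\begin{thm}\label{counter.thm}
The algebra $A=\bigotimes_{i=1}^n(K_i,t_i)$ is a division algebra isomorphic to
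$\bigotimes_{i=1}^n(K_i,b_it_i)$. These two decompositions are not chain
equivalent.
\end{thm}

Let $k=k_0(\lambda,u_1,u_2,u_3)$ and $K=k(x_1,x_2,x_3)$. The Galois group of
$K/k$ is generated by $\gamma_1,\gamma_2,\gamma_3$, where $\gamma_i$ maps $x_i$
to $\lambda/x_i$ and fixes the other two variables. Although $\lambda$ is a norm
from each $k(x_i)$, we have:

\begin{lem}\label{norm.lem}
$\lambda\notin k^{\times2}N_{K/k}(K^\times)$.
\end{lem}

\begin{proof}
Put $k'=k_0(\lambda,u_1,u_2)$, $K'=k'(x_1,x_2)$, $u=u_3$ and $x=x_3$. Then
$k=k'(u)$, $k(x)=k'(x)$ and $K=K'(x)$, with $u=x+\lambda/x$.

Suppose $\lambda=c_0^2N_{K/k}(z)$, and let $h=N_{K/k'(x)}(z)$. The element
$x/(c_0h)$ has norm $1$ in $k$. By Hilbert's Theorem 90, we get
\[
x=c\,h\,f^2\qquad\text{with }c\in k'(u)^\times,\ f\in k'(x)^\times.
\]
Let $P$ be a place of $k'(x)/k'$ whose degree is not divisible by $4$. The
Galois extension $K'/k'$ has degree $4$, so it does not embed in the residue
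field of $P$. Hence all places of $K$ above $P$ have even residue degree, and
$v_P(h)$ is even. Thus $v_P(c)\equiv v_P(x)\bmod2$.

At the place $x=0$, the function $u$ has a simple pole. So $c$ has odd degree as
a rational function of $u$. It follows that some irreducible polynomial
$p\in k'[u]$ of odd degree occurs in $c$ with odd multiplicity. Let $P$ lie
above $p$. Its degree is $\deg p$ or $2\deg p$, and $v_P(x)=0$. Hence $v_P(c)$
is even, and $P$ has ramification index $2$.

Therefore $\gamma_3$ fixes $P$ and acts trivially on its residue field, which
has odd degree over $k'$. In this field we have $x=\lambda/x$. So $\lambda$ is a
square in an odd degree extension of $k'$, hence in $k'$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter.thm}]
Write $Q_i=K_i\oplus K_ij_i$ with $j_i^2=t_i$, and $\D=(Q_1,\dots,Q_n)$. We first
construct the second decomposition inside $A$. Throughout,
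$\{i,h,l\}=\{1,2,3\}$. Put
\[
y_{ih}=x_i+x_h,\qquad w=\lambda(x_1+x_2+x_3)+x_1x_2x_3,\qquad
z_i=\frac{w}{y_{ih}\,y_{il}}.
\]
We have
\begin{equation}\label{norms}
y_{ih}\,\gamma_i(y_{ih})=(u_i+u_h)x_h,\qquad
w\,\gamma_i(w)=\lambda\eta\,x_hx_l.
\end{equation}
The first formula is immediate. For the second, write $w=ax_1+b$ with
$a=\lambda+x_2x_3$ and $b=\lambda(x_2+x_3)$. Then
$w\gamma_1(w)=\lambda a^2+u_1ab+b^2$, where
\[
ab=\lambda x_2x_3(u_2+u_3),\qquad
\lambda a^2+b^2=\lambda x_2x_3(u_2u_3+4\lambda).
\]
From~\eqref{norms} we get
\[
z_i\gamma_i(z_i)=b_i,\qquad
z_i\gamma_i(z_h)=\frac{\lambda\eta\,x_l}{(u_i+u_h)\,y_{il}\,y_{hl}}
=z_h\gamma_h(z_i).
\]
So the elements $j_i'=z_ij_i$ commute pairwise, and $j_i'^2=b_it_i$. The algebras
$Q_i'=K_i\oplus K_ij_i'\simeq(K_i,b_it_i)$ for $i\leq3$, together with
$Q_4,\dots,Q_n$, form a decomposition $\D'$ of $A$.

We next compute $\nu(\D,\D')$. Both $\s_\D$ and $\s_{\D'}$ act as
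$\iota=\gamma_1\gamma_2\gamma_3$ on the maximal subfield $E=K_1K_2K_3$ of
$Q_1Q_2Q_3$. Hence $\s_{\D'}=\Int(s)\circ\s_\D$ with $s\in E^\times$ and
$\iota(s)=s$. Since $\s_\D(j_i')=-\gamma_h\gamma_l(z_i)j_i$ and
$\s_{\D'}(j_i')=-z_ij_i$, we have $\gamma_i(s)/s=\gamma_h\gamma_l(z_i)/z_i$.
By~\eqref{norms}, $\gamma_h\gamma_l(w)=\lambda w/(x_hx_l)$ and
$\gamma_h\gamma_l(y_{ih})=(u_i+u_h)x_i/y_{ih}$. This gives
\[
\gamma_i(s)=s\,\frac{\rho_{ih}\,\rho_{il}}{\lambda},\qquad\text{where}\quad
\rho_{ih}=\frac{\lambda\,y_{ih}^2}{(u_i+u_h)x_ix_h}.
\]
Moreover, $\gamma_i(\rho_{ih})=\lambda/\rho_{ih}$ and
$\gamma_l(\rho_{ih})=\rho_{ih}$. Therefore $g=s^2\rho_{12}\rho_{13}\rho_{23}$ is
fixed by each $\gamma_i$, and lies in $F$. As $\iota(s)=s$, we obtain
\[
N_{E/F}(s)=\bigl(s\,\gamma_1(s)\gamma_2(s)\gamma_3(s)\bigr)^2
=(g^2\lambda^{-3})^2\in\lambda^2F^{\times4}.
\]
Put $m=2^{n-3}$. Then $\Nrd_A(s)=N_{E/F}(s)^m$, so $\nu(\D,\D')$ is the class of
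$\lambda^{2m}$ modulo $F^{\times4m}\Nrd(A^\times)^2$.

It remains to show that this class is nontrivial and that $A$ is a division
algebra. For this we may enlarge $F$. Assume $k_0$ is algebraically closed, put
$k_n=k(v_4,\dots,v_n)$ and $L=K(r_4,\dots,r_n)$, and replace $F$ with
$k_n((t_1))\dots((t_n))$. Then $A$ is the division ring of iterated skew Laurent
series in $j_1,\dots,j_n$ over $L$.

Each $a\in A^\times$ has the form $zj_1^{a_1}\cdots j_n^{a_n}(1+a')$, where
$z\in L^\times$ and $a'$ has positive valuation. Since $F$ is Henselian,
$\Nrd_A(1+a')$ is a unit with residue $1$. Also $\Nrd_A(j_i)=t_i^{4m}$. So the
lowest coefficient of $\Nrd_A(a)$ is $N_{L/k_n}(z)$.

Let $\ell:L^\times\to K^\times$ be the leading coefficient with respect to
$r_4,\dots,r_n$, for the lexicographic order. It maps $k_n^\times$ to
$k^\times$. The automorphisms $r_i\mapsto-1-r_i$ change it only by a sign, so
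$\ell(N_{L/k_n}(z))=\pm N_{K/k}(\ell(z))^m$. Composing the lowest coefficient
with $\ell$, we get a homomorphism $\theta:F^\times\to k^\times$ which is the
identity on $k^\times$ and maps $\Nrd(A^\times)$ into
$\pm N_{K/k}(K^\times)^m$.

If $\nu(\D,\D')=1$, applying $\theta$ yields
$\lambda^{2m}=c^{4m}N_{K/k}(z)^{2m}$ for some $c\in k^\times$ and
$z\in K^\times$. Thus $\lambda=\zeta c^2N_{K/k}(z)$ for a root of unity $\zeta$,
and $\zeta$ is a square in $k_0$. This contradicts Lemma~\ref{norm.lem}. We
conclude by Proposition~\ref{inv.prop}.
\end{proof}

\section{Triquaternion algebras and groups of type $E_7$}\label{E7.sec}

From now on $A$ has degree $8$ and a fixed decomposition $\D_0$. We write
$\s=\s_{\D_0}$, $\Nrp=\Nrp_\s$ and $d(\D)=d(\D_0,\D)$. This section is devoted
to the proof of the following classification.

\begin{thm}\label{main.thm}
The map $\D\mapsto d(\D)$ induces a bijection from the set of chain equivalence
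classes of decompositions of $A$ onto $S(A)$. Any two chain equivalent
decompositions are joined by a chain of length at most $128$.
\end{thm}

Over a finite field, all quaternion algebras are split and $S(A)=1$. So we
assume that $F$ is infinite.

\subsection{The minuscule cone}

Let $G$ be the split simply connected group of type $E_7$, with simple roots
$\alpha_1,\dots,\alpha_7$ numbered as by Bourbaki, and let $B$ be the
corresponding Borel subgroup. Let $M$ be the $56$-dimensional representation of
$G$, and let $C\subset M$ be the cone over the orbit of the highest weight line.
It is irreducible of dimension $28$.

The subsystem subgroup of type $A_7$ in $G$ is $\SL_8/\mu_2$. As a module over
it, $M$ is the space of pairs of alternating $8\times8$ matrices, with the action
\[
g\cdot(x,y)=(gxg^t,\ (g^t)^{-1}yg^{-1}).
\]
A linear subspace contained in $C$ is called \emph{singular}. A \emph{chamber}
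is a sequence $\U=(U_1\subset\dots\subset U_7)$ of singular subspaces with
$\dim U_i=i$. The next two lemmas are proved in the appendix.

\begin{lem}\label{cone.lem}
For every $(x,y)\in C$, the products $xy$ and $yx$ are the same scalar matrix.
This scalar is nonzero for some $(x,y)\in C(F)$.
\end{lem}

\begin{lem}\label{flag.lem}
Over an algebraic closure, $G$ acts transitively on chambers. There is a chamber
$\U$ whose stabiliser scheme is $B$. The minimal parabolic subgroup attached to
$\alpha_i$ stabilises $U_3$ if $i\neq5$, and stabilises $U_5$ if $i=5$.
\end{lem}

Pick $(x_0,y_0)\in C(F)$ with $x_0y_0=c_0\neq0$. The involution
$\s_0(g)=x_0g^tx_0^{-1}$ on $M_8(F)$ is symplectic. The map
$(x,y)\mapsto(xx_0^{-1},c_0^{-1}x_0y)$ identifies $M$ with
$\Symd(M_8(F),\s_0)^2$, and sends $(x_0,y_0)$ to $(1,1)$. Products $xy$ are only
multiplied by $c_0^{-1}$, and the action becomes
\begin{equation}\label{action}
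g\cdot(x,y)=\bigl(gx\s_0(g),\ \s_0(g)^{-1}yg^{-1}\bigr).
\end{equation}

Over an algebraic closure, every invertible symmetrised element has the form
$g\s_0(g)$. So by~\eqref{pf1}, the orbit of $(1,1)$ under $\SL_8$ and the scalars
consists of the pairs $(x,y)$ such that $xy$ is a nonzero scalar $c$ and
$\Nrp_{\s_0}(x)=c^2$. This set has dimension $28$, so its closure is $C$.

\subsection{Twisted cones}

The subgroup $\Sp_8/\mu_2$ of $G$ acts on both coordinates of $M$ by
conjugation. Twist by a cocycle in this subgroup which defines $(A,\s)$. We
obtain a group $G_1$ acting on $M_A=\Symd(A,\s)^2$, and a homomorphism
$\SL_1(A)\to G_1$. The group $\mathrm{GL}_1(A)$ acts on $M_A$ by
formula~\eqref{action}, with $\s$ in place of $\s_0$.

For $\lambda\in F^\times$, let $C_\lambda\subset M_A$ be the closure of the set
\[
\{(x,y)\mid xy=c\text{ is a nonzero scalar and }\Nrp(x)=\lambda c^2\}.
\]
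Then $C_1$ is the twist of $C$. Over a separable closure, choose $g$ with
$\Nrd(g)=\lambda$. We have $C_\lambda=g\cdot C_1$. The cocycle
$\gamma\mapsto g^{-1}\gamma(g)$ represents the class of $\lambda$ in
$H^1(F,\SL_1(A))=F^\times/\Nrd(A^\times)$. Let $\xi_\lambda$ be its image in
$H^1(F,G_1)$.

The group $G_\lambda=gG_1g^{-1}$ is the twist of $G_1$ by $\xi_\lambda$, and it
preserves $C_\lambda$. By Lemma~\ref{flag.lem}, its variety of Borel subgroups
$X_\lambda$ is a closed subvariety of a flag variety of $M_A$, and
$X_\lambda(F)$ is the set of chambers of $C_\lambda$ defined over $F$. If this
set is not empty, then $G_\lambda$ is quasi-split, hence split.

Let $U$ be a singular subspace of $C_\lambda$, and write its elements as
$u=(x_u,y_u)$. By Lemma~\ref{cone.lem}, $q(u)=x_uy_u=y_ux_u$ is a quadratic form
on $U$, and
\[
\begin{pmatrix}0&x_u\\y_u&0\end{pmatrix}^2=q(u).
\]
So there is a homomorphism $\C_0(U,q)\to A$ which maps $uv$ to $x_uy_v$. We
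denote its image by $A(U)$.

\begin{defi}
A chamber $\U$ of $C_\lambda$ is \emph{regular} if $q$ is nondegenerate on $U_3$,
$U_5$ and $U_7$. The algebras $A(U_3)\subset A(U_5)\subset A(U_7)=A$ are then
central simple of degrees $2$, $4$ and $8$. The decomposition $\D(\U)$ consists
of $A(U_3)$, the centraliser of $A(U_3)$ in $A(U_5)$, and the centraliser of
$A(U_5)$ in $A$.
\end{defi}

Regular chambers form an open subset $\Omega_\lambda$ of $X_\lambda$. For
$g\in A^\times$ and $c\in F^\times$, the map
\begin{equation}\label{move}
(x,y)\mapsto\bigl(gx\s(g),\ c^{-1}\s(g)^{-1}yg^{-1}\bigr)
\end{equation}
sends $C_\lambda$ to $C_{\lambda c^2\Nrd(g)}$. It preserves regularity, and it
conjugates $\D(\U)$ by $g$.

\begin{prop}\label{value.prop}
If $\U\in\Omega_\lambda(F)$, then $d(\D(\U))$ is the class of $\lambda$.
\end{prop}

\begin{proof}
Write $\D=\D(\U)=(Q_1,Q_2,Q_3)$. Pick $u_0=(x,y)\in U_3$ with $q(u_0)\neq0$, so
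that $\Nrp(x)=\lambda q(u_0)^2$. The symplectic involution
$\s_1=\Int(x)\circ\s$ satisfies
\[
\s_1(x_uy_v)=q(u_0)^{-1}(xy_v)(x_uy).
\]
So it preserves $A(U_3)$ and $A(U_5)$, and therefore each $Q_i$. Hence
$\s_1=\Int(s)\circ\s_\D$, with $s=s_1s_2s_3$ and $s_i\in Q_i^\times$.
By~\eqref{pf2}, it suffices to show that $\Nrp_{\s_\D}(s)$ is a square.

We have $\Nrd_A(s)=\prod_i\Nrd_{Q_i}(s_i)^4$, which settles the case of
characteristic $2$. In other characteristics, $\s_1$ is symplectic on at least
one factor, say $Q_3$, and we may take $s_3=1$. Then~\eqref{pf3} gives
$\Nrp_{\s_\D}(s)=\Nrd_{Q_1}(s_1)^2\Nrd_{Q_2}(s_2)^2$.
\end{proof}

\subsection{From quadratic forms to chambers}

A flag $V_3\subset V_5\subset V_7$ of an $A$-form defines a decomposition of $A$
in the same way, using the subalgebras $\pi(\C_0(V_i))$. Lemma~\ref{DQ.lem}
allows us to place all these decompositions on a single cone.

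\begin{prop}\label{form.prop}
Let $\varphi$ be an $A$-form. There exists $\mu\in F^\times$ such that the
decomposition defined by any flag of $\varphi$ is $\D(\U)$ for some
$\U\in\Omega_\mu(F)$.
\end{prop}

\begin{proof}
By~\cite[(2.7)]{KMRT}, we have $\s=\Int(a)\circ\tau$ for an invertible
$a\in\Alt(A,\tau)$, and
\[
\Symd(A,\s)=\Alt(A,\tau)\,a^{-1}=a\Alt(A,\tau).
\]
Let $Y$ be the variety of pairs $(e,v)$ of orthogonal vectors of $V$. It is
geometrically integral. For $(e,v)\in Y$, Lemma~\ref{DQ.lem} shows that
\[
w(e,v)=\bigl(\pi(ev)a^{-1},\ a\,\pi(ev)\bigr)
\]
belongs to $M_A$. The product of its coordinates is
$\pi(ev)^2=-\varphi(e)\varphi(v)$. Hence the rational function
\[
\Nrp\bigl(\pi(ev)a^{-1}\bigr)\big/\bigl(\varphi(e)\varphi(v)\bigr)^2
\]
on $Y$ has constant fourth power $\Nrd(a)^{-2}$. So it is a constant
$\mu\in F^\times$, and $w(e,v)\in C_\mu$ for all $(e,v)\in Y$.

Now fix a flag $V_3\subset V_5\subset V_7=e^\perp$. The map $v\mapsto w(e,v)$ is
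linear, and it is injective because $e$ is invertible in the Clifford algebra
and $V_7$ is nondegenerate. It maps $V_i$ onto a singular subspace $U_i$ of
$C_\mu$, on which $q$ corresponds to $-\varphi(e)\varphi$. Since
$\pi(eu)\pi(ev)=-\varphi(e)\pi(uv)$ for $u,v\in e^\perp$, we have
$A(U_i)=\pi(\C_0(V_i))$. It remains to complete $U_3\subset U_5\subset U_7$ to a
chamber in any way.
\end{proof}

\begin{cor}\label{near.cor}
Let $\D$ be a decomposition of $A$, and let $\lambda\in F^\times$ represent
$d(\D)$. Then $\D$ is adjacent to $\D(\U)$ for some $\U\in\Omega_\lambda(F)$.
\end{cor}

\begin{proof}
By Lemma~\ref{forms.lem}, some flag of some $A$-form defines a decomposition
adjacent to $\D$. By Proposition~\ref{form.prop}, it comes from a point of some
$\Omega_\mu(F)$. Propositions~\ref{inv.prop} and~\ref{value.prop} show that $\mu$
represents $d(\D)$. We pass from $\mu$ to $\lambda$ using~\eqref{move}.
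\end{proof}

Taking $\D=\D_0$, we see that $\Omega_1(F)\neq\emptyset$. So $G_1$ is split.
Moreover, every $\Omega_\lambda$ is a nonempty open subset of $X_\lambda$, since
it becomes isomorphic to $\Omega_1$ over a separable closure.

\subsection{Galleries and chains}

Two points of $X_\lambda$ are \emph{neighbours} if the corresponding Borel
subgroups lie in a common parabolic subgroup of semisimple rank $1$. By
Lemma~\ref{flag.lem}, neighbouring chambers have the same $U_3$ or the same
$U_5$. If they are regular, their decompositions have the same first factor or
the same third factor, and so are adjacent.

\begin{prop}\label{gallery.prop}
For $\U,\U'\in\Omega_\lambda(F)$, the decompositions $\D(\U)$ and $\D(\U')$ are
joined by a chain of length at most $126$.
\end{prop}

\begin{proof}
The group $G_\lambda$ is split. Let $B$ now denote the stabiliser of $\U$, and
choose a split maximal torus in $B$. Let $s_{i_1}\cdots s_{i_{63}}$ be a reduced
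expression of the longest element of the Weyl group. Choose representatives
$n_i\in G_\lambda(F)$ of the simple reflections, and parametrisations $x_i(t)$ of
the simple root subgroups. For $0\leq j\leq63$, define
$c_j:\mathbb A^{63}\to X_\lambda=G_\lambda/B$ by
\[
c_j(t)=x_{i_1}(t_1)n_{i_1}\cdots x_{i_j}(t_j)n_{i_j}B.
\]
Then $c_0(t)=\U$, and the points $c_{j-1}(t)$ and $c_j(t)$ are neighbours.

The image of $c_j$ is a Schubert cell. Its closure contains
$\U\in\Omega_\lambda$, so $c_j^{-1}(\Omega_\lambda)$ is a nonempty open set.
Moreover, $c_{63}$ is an isomorphism onto the open cell. Hence
\[
O=c_{63}\Bigl(\bigcap\nolimits_jc_j^{-1}(\Omega_\lambda)\Bigr)
\]
is a nonempty open subset of $X_\lambda$. For every $\U''\in O(F)$, there is a
chain of length $63$ from $\D(\U)$ to $\D(\U'')$.

In the same way, $\U'$ gives an open subset $O'$. Since $X_\lambda$ is rational
and $F$ is infinite, $O\cap O'$ has a rational point. This gives the required
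chain.
\end{proof}

We need one further result: over any field, the Rost invariant of the split
simply connected group of type $E_7$ has trivial kernel. This is due to
Garibaldi~\cite[Theorem 0.1]{Gar} and Chernousov~\cite{Che}; the passage to
positive characteristic relies on~\cite{Gil}. It is used only to show that
every element of $S(A)$ occurs.

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By Proposition~\ref{inv.prop}, $d$ is constant on chain classes. Suppose that
$d(\D)=d(\D')$, and let $\lambda$ represent this class. By
Corollary~\ref{near.cor}, $\D$ and $\D'$ are adjacent to decompositions coming
from $\Omega_\lambda(F)$. By Proposition~\ref{gallery.prop}, they are joined by
a chain of length at most $128$.

It remains to find the image of $d$. By Proposition~\ref{value.prop} and
Corollary~\ref{near.cor}, it contains the class of $\lambda$ if and only if
$\Omega_\lambda(F)\neq\emptyset$. This is equivalent to
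$X_\lambda(F)\neq\emptyset$, since $X_\lambda$ is rational as soon as it has a
rational point. In turn, $X_\lambda(F)\neq\emptyset$ means that $\xi_\lambda$
comes from a Borel subgroup of the split group $G_1$. This holds if and only if
$\xi_\lambda$ is trivial.

The homomorphism $\SL_1(A)\to G_1$ maps coroots to coroots, so its Rost
multiplier is $1$. As $A$ has exponent at most $2$, the Rost invariant of
$\SL_1(A)$ is $\lambda\mapsto(\lambda)\cup[A]$,
see~\cite[Part II, Theorem 11.5]{GMS}. So the Rost invariant of $\xi_\lambda$ is
$(\lambda)\cup[A]$. By the result recalled above, $\xi_\lambda$ is trivial if and
only if $(\lambda)\cup[A]=0$.
\end{proof}

\begin{remark}
Theorems~\ref{counter.thm} and~\ref{main.thm} together show that $S(A)$ can be
nontrivial in every characteristic. They thus recover the failure of Suslin's
conjecture found in~\cite{Mer}.
\end{remark}

\section{Applications}\label{app.sec}

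Theorem~\ref{main.thm} reduces questions on chains to questions on reduced
norms. We first give two instances, and then turn to quadratic forms and
quadratic pairs.

\subsection{Small index and odd degree extensions}

The following result was proved in~\cite{Siv} for fields of characteristic
different from $2$ that have no cubic extension.

\begin{cor}
If $A$ has index at most $4$, then all decompositions of $A$ are chain
equivalent.
\end{cor}

\begin{proof}
We recall why $S(A)=1$, see~\cite{KLST}. Write $A\simeq M_2(D)$, where $D$ is a
biquaternion algebra with Albert form $\alpha$. The form
$\alpha\perp-\lambda\alpha$ has degree $3$ invariant $(\lambda)\cup[A]$. If this
class is zero, the form lies in $I_q^4F$. As it has dimension $12$, it is then
hyperbolic by the Hauptsatz, see~\cite{EKM}. So $\lambda$ is a similarity factor
of $\alpha$, and $\lambda\in F^{\times2}\Nrd(D^\times)$
by~\cite[(16.6)]{KMRT}.
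\end{proof}

\begin{cor}
If two decompositions of a triquaternion algebra become chain equivalent over an
extension $L/F$ of odd degree, then they are chain equivalent over $F$.
\end{cor}

\begin{proof}
Their discriminant is represented by an element $\lambda\in F^\times$ which lies
in $L^{\times2}\Nrd(A_L^\times)$. Since
$N_{L/F}(\Nrd(A_L^\times))\subset\Nrd(A^\times)$, we get
$\lambda^{[L:F]}\in F^{\times2}\Nrd(A^\times)$. Hence the discriminant is
trivial.
\end{proof}

\subsection{Quadratic forms and totally decomposable quadratic pairs}

Say that two $A$-forms are \emph{linked} if they have similar nondegenerate
subforms of dimension $3$. We consider the equivalence relation generated by
linkage.

\begin{thm}\label{forms.thm}
The equivalence classes of $A$-forms are in bijection with the chain classes of
decompositions of $A$, and therefore with $S(A)$.
\end{thm}

\begin{proof}
By Propositions~\ref{form.prop} and~\ref{gallery.prop}, the decompositions
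defined by the flags of an $A$-form $\varphi$ lie in a single chain class
$[\varphi]$. By Lemma~\ref{forms.lem}(1), the even Clifford algebra of any
nondegenerate $3$-dimensional subform of $\varphi$ is a factor of a
decomposition in $[\varphi]$. So linked forms have the same class. Every class
occurs, by Lemma~\ref{forms.lem}(2).

Suppose now that $[\varphi]=[\varphi']$. Choose a chain $\D_1,\dots,\D_r$ from a
decomposition defined by a flag of $\varphi$ to one defined by a flag of
$\varphi'$. Let $H_0$ and $H_r$ be the first factors of $\D_1$ and $\D_r$. For
$0<i<r$, let $H_i$ be a common factor of $\D_i$ and $\D_{i+1}$.

The algebras $H_{i-1}$ and $H_i$ are both factors of $\D_i$. By
Lemma~\ref{forms.lem}(2), some $A$-form $\varphi_i$ has subforms similar to
$H_{i-1}^0$ and to $H_i^0$. Consecutive terms of the sequence
$\varphi,\varphi_1,\dots,\varphi_r,\varphi'$ are then linked.
\end{proof}

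\begin{remark}
By triality~\cite[\S4.3 and Theorem 5.1]{DQ}, the canonical quadratic pair gives
a bijection between similarity classes of $A$-forms and isomorphism classes of
totally decomposable quadratic pairs on $A$. So $d$ defines a relative invariant
of these quadratic pairs, which takes every value in $S(A)$.
Theorem~\ref{forms.thm} describes its fibres.
\end{remark}

\section{Appendix: Singular subspaces of the minuscule cone}

We prove here Lemmas~\ref{cone.lem} and~\ref{flag.lem}. The second belongs to
the classical theory of Lie incidence geometries, compare~\cite{Coo}. We give
arguments that work in every characteristic.

Let $\e_1,\dots,\e_8$ be the weights of the standard representation of $\SL_8$,
with $(\e_i,\e_j)=\delta_{ij}-\frac18$. The roots of $G$ are the differences
$\e_i-\e_j$ and the sums of four distinct $\e_i$. The weights of $M$ are the
$\pm(\e_i+\e_j)$ with $i\neq j$. They have multiplicity one and square length
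$\frac32$. Two distinct weights have inner product $\frac12$, $-\frac12$ or
$-\frac32$, and the Weyl group is transitive on the ordered pairs of each kind.
We denote by $v_\mu$ a vector of weight $\mu$.

\begin{proof}[Proof of Lemma~\ref{cone.lem}]
The projectivisation of $C$ is smooth over $\mathbb Z$, and the condition that
$xy$ be scalar is given by equations over $\mathbb Z$. So we may check this
condition in characteristic zero.

Up to a scalar, the invariant alternating form on $M$ is
\[
\omega\bigl((x,y),(x',y')\bigr)=\tr(xy')-\tr(x'y).
\]
Twice a weight is never a root. Hence $\omega(Xv,v)=0$ for all $X$ in the Lie
algebra of $G$ when $v$ is a highest weight vector, and so for all $v\in C$. For
$X\in\mathfrak{sl}_8$ and $v=(x,y)$, we have $Xv=(Xx+xX^t,-X^ty-yX)$ and
$\omega(Xv,v)=4\tr(Xxy)$. Thus $xy$ is scalar, and $yx=(xy)^t$ is the same
scalar.

For the second assertion, put $\delta_i=\e_{2i-1}+\e_{2i}$ for $1\leq i\leq4$.
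The three roots $\beta_i=-\delta_1-\delta_i$, for $i=2,3,4$, are pairwise
orthogonal, and $(\delta_1,\beta_i)=-1$. Apply to $v_{\delta_1}$ a nontrivial
element of each of the three root subgroups. We get a point $(x,y)\in C(F)$
whose nonzero coordinates have the weights $\delta_1+\sum_{i\in I}\beta_i$, for
$I\subset\{2,3,4\}$. These are the eight weights $\pm\delta_i$. So $x$ and $y$
are invertible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flag.lem}]
We work over an algebraic closure. Call a set of weights a \emph{clique} if its
distinct elements have inner product $\frac12$. If a singular subspace is
spanned by weight vectors, its weights form a clique. Indeed, the other two
kinds of pairs are represented by $\e_1+\e_2$ together with $-\e_1-\e_3$ or
$-\e_1-\e_2$. For these pairs $xy$ is nonzero of rank at most $2$, which
Lemma~\ref{cone.lem} excludes.

Let $(\mu_1,\dots,\mu_r)$ be an ordered clique, and put
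$\nu_j=\mu_1+\dots+\mu_j$. We claim that the $\nu_j$ lie in a common closed Weyl
chamber. Let $\alpha$ be a root, so that $(\mu_i,\alpha)\in\{0,\pm1\}$. If
$(\mu_i,\alpha)=1$ and $(\mu_l,\alpha)=-1$, then $\alpha=\mu_i-\mu_l$, and the
remaining weights of the clique are orthogonal to $\alpha$. So in all cases the
numbers $(\nu_j,\alpha)$ are all nonnegative or all nonpositive. This proves the
claim.

After applying an element of the Weyl group, we may thus assume that all $\nu_j$
are dominant. The function $(\,\cdot\,,\nu_j)$ takes the value $1+\frac j2$ on
$\mu_1,\dots,\mu_j$, and is at most $\frac j2$ on the other weights. Hence each
subspace $\langle v_{\mu_1},\dots,v_{\mu_j}\rangle$ is $B$-stable.

Now let $\U$ be a chamber, and assume that $U_1,\dots,U_r$ are $B$-stable for
some $r$ with $0\leq r<7$. They are then spanned by weight vectors. Pick
$v\in U_{r+1}\setminus U_r$. By the Bruhat decomposition, $v$ is a multiple of
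$bv_\mu$ for some $b\in B$ and some weight $\mu$. The element $b^{-1}$ preserves
$U_1,\dots,U_r$ and maps $U_{r+1}$ to $U_r+\langle v_\mu\rangle$. By the above, a
further conjugation makes $U_1,\dots,U_{r+1}$ stable under $B$. By induction,
every chamber is conjugate to a $B$-stable one.

The weight diagram of $M$ begins with the highest weight $\mu_1$ and the chain
\[
\mu_2=\mu_1-\alpha_7,\quad\mu_3=\mu_2-\alpha_6,\quad
\mu_4=\mu_3-\alpha_5,\quad\mu_5=\mu_4-\alpha_4.
\]
It then branches into $\mu_6=\mu_5-\alpha_3$ and $\mu_6'=\mu_5-\alpha_2$. The
next weights are $\mu_7=\mu_6-\alpha_1$ and $\mu_6-\alpha_2=\mu_6'-\alpha_3$.
Since $(\mu_6,\mu_6')=-\frac12$, the only possible $B$-stable chamber is given by
$U_j=\langle v_{\mu_1},\dots,v_{\mu_j}\rangle$. It is a chamber, because the
subgroup $\SL_7$ with simple roots $\alpha_i$, $i\neq2$, is transitive on the
nonzero vectors of $U_7$. This proves transitivity.

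The stabiliser scheme of this chamber contains $B$. If its Lie algebra contained
the root space of a negative root $\alpha$, the reflection $s_\alpha$ would
preserve each set $\{\mu_1,\dots,\mu_j\}$, and so would fix $\mu_1,\dots,\mu_7$.
But these weights have a nonsingular Gram matrix, so they form a basis. Hence
the stabiliser is $B$.

Finally, in terms of the fundamental weights we have $\nu_3=\omega_5$ and
$\nu_5=\omega_2+\omega_3$. This gives the last assertion.
\end{proof}

\end{document}
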